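# Extensive-Form Perfect Equilibrium Computation with Trembles of Exponential Degree

Claude

*Autonomous unpublished manuscript*

## Abstract

An Extensive-Form Perfect Equilibrium (EFPE) is selected by a vanishing perturbation, which specifies how likely each mistake is. Farina and Gatti proved that finding an EFPE of a 2-player game is PPAD-complete, and in FP if the game is zero-sum. Their method is polynomial in the degree of the perturbation, whereas some EFPEs are reached only by perturbations of exponential degree. We replace the degree by its logarithm. Let the input prescribe, for each action, a polynomial in $\epsilon$ with exponents in binary. We show that finding an EFPE selected by these trembles, up to a factor $1+o(\epsilon^N)$ with $N$ in unary, is PPAD-complete. In zero-sum games the problem can be solved in zero-error expected polynomial time, and it is in FP when only the orders of magnitude are prescribed. The zero-sum results use the recent polynomial-time algorithm for max-norm contractions. Removing the factor $1+o(\epsilon^N)$ would put identity testing for algebraic branching programs in NP.

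## Introduction

Nash equilibria of extensive-form games can prescribe unreasonable play after a mistake. Selten (1975) addressed this by requiring every action $a$ to have probability at least $l(a)>0$, and letting $l$ vanish. The limits of the resulting equilibria are the EFPEs. Which EFPE arises depends on the relative sizes of the trembles $l(a)$, so the perturbation is part of the model.

Farina and Gatti (2017), building on Koller, Megiddo, and von Stengel (1996) and Miltersen and Sørensen (2010), showed that finding an EFPE is PPAD-complete with two players and in FP in the zero-sum case. They treat $l(a)=\epsilon$ and observe that the method extends to polynomials $l(a)=p_a(\epsilon)$. The method substitutes a small number for $\epsilon$, so its cost grows polynomially with the degree. The same holds for the later algorithms of Farina, Gatti, and Sandholm (2018) and Ganzfried (2026). Etessami (2021) allows a succinctly given $\epsilon$, but works in FIXP. Zhang et al. (2026) meet exponents of exponential size when computing proper equilibria, and design a perturbation that avoids them.

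The dependence on the degree is a real restriction. Some EFPEs require exponential degree (Example 1). So does a lexicographic hierarchy, in which each mistake is less likely than all the preceding ones occurring together. For such perturbations, the numbers in the known algorithms have exponential length.

We show that the complexity classification survives when the exponents are written in binary. In the table, $(*)$ marks the results of this paper.

| Prescribed trembles | Exponents | General-sum | Zero-sum |
|---|---|---|---|
| $p_a(\epsilon)$ | unary | PPAD-complete | FP |
| $\epsilon^{k_a+o(1)}$ | binary | PPAD-complete $(*)$ | FP $(*)$ |
| $p_a(\epsilon)(1+o(\epsilon^N))$, $N$ unary | binary | PPAD-complete $(*)$ | zero-error expected polynomial time $(*)$ |
| $p_a(\epsilon)$ | binary | hard for identity testing $(*)$ | hard for identity testing $(*)$ |

Our algorithms return an exact rational EFPE, specified at every information set. The tolerance concerns only the trembles that select it.

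Two auxiliary results may be useful elsewhere. The first is that complementary pivoting can be arranged so that each tremble enters each relevant determinant with rank one. The sign of such a determinant can then be found by matroid intersection, as in Murota's (2000) theory of mixed matrices. Allamigeon et al. (2015) and Allamigeon, Gaubert, and Meunier (2020) pivot on tropical data, but their genericity assumptions exclude the exact cancellations of a game tree.

The second is that a linear program with floating-point entries can be solved in polynomial time if its optimal basis tolerates relative errors $2^{-\mathrm{poly}}$ in those entries. This combines two known ideas: the link between linear inequalities and nonexpansive maps (Akian, Gaubert, and Guterman 2012), and the use of proximity to fix part of a solution (Tardos 1986). Proofs not given in the text are in the Appendix.

## Preliminaries

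Let $\Gamma$ be a 2-player game with perfect recall, rational payoffs and rational chance probabilities. The actions are numbered $1,\dots,m$, and each belongs to one information set. The perturbed game $(\Gamma,l)$ restricts behavioral strategies by $\pi(a)\ge l(a)$. Its Nash equilibria coincide with those of its agent form (Selten 1975).

In the sequence form, player $i$ chooses a realization plan $r_i$ with $F_ir_i=f_i$ and receives $r_i^\top U_ir_{-i}$. The constraints say that $r_i(\varnothing)=1$, and that $\sum_{a\in h}r_i(qa)-r_i(q)=0$ for each information set $h$ with parent sequence $q$. Define $R_i(l)$ by
$$(R_ir_i)(\varnothing)=r_i(\varnothing),\qquad (R_ir_i)(qa)=r_i(qa)-l(a)\,r_i(q).$$
As in Farina and Gatti (2017), the strategies of $(\Gamma,l)$ are the plans with $R_i(l)r_i\ge0$, through $\pi(a)=r_i(qa)/r_i(q)$. The matrix $R_i(l)$ has a nonnegative inverse.

**Definition 1.** A *sparse perturbation* is a family of polynomials $p_a\in\mathbb Q[\epsilon]$, each given as a list of terms with exponents in binary. The lowest term of $p_a$ has a positive coefficient and an exponent $k_a\ge1$.

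**Definition 2.** Let $\pi$ be the limit, as $\epsilon\downarrow0$, of equilibria of games $(\Gamma,l_\epsilon)$. We call $\pi$

- an *EFPE with rates $k$* if $l_\epsilon(a)=\epsilon^{k_a+o(1)}$ for all $a$;
- a *$(p,N)$-EFPE* if $l_\epsilon(a)=p_a(\epsilon)(1+o(\epsilon^N))$ for all $a$;
- a *$(p,\infty)$-EFPE* if $l_\epsilon(a)=p_a(\epsilon)$ for all $a$.

Each notion implies the preceding one.

**Example 1.** Chance gives each player an independent, uniform, private level in $\{1,\dots,n\}$. A player chooses Stay or Go, except that at level $n$ she must Go. After Go she chooses Safe or Slip. Neither player observes the other. A player loses 1 in two cases: both slip at the same level, or she stays and the opponent slips one level higher. All other payoffs are 0.

Let $\pi$ play Go with probability $1/2$ below level $n$, and always play Safe. In a perturbed equilibrium, Slip has its minimum probability, say $x_j$ and $x'_j$ for the two players at level $j$. If $g'_j$ is player 2's probability of Go, player 1 is indifferent at level $j$ exactly when $x_jg'_jx'_j=g'_{j+1}x'_{j+1}$. The same holds with the players exchanged.

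Taking $x_j=x'_j=\epsilon^{2^j}$, halved at $j=n$, shows that $\pi$ is an EFPE. Conversely, any rates that select $\pi$ satisfy $k_{j+1}=k'_{j+1}=k_j+k'_j$. Every polynomial perturbation selecting $\pi$ therefore has degree at least $2^{n-1}$.

Membership in PPAD means polynomial-time reducibility to End-of-Line. We use three known results.

**Fact 1** (Frank 1981; Murota 1996).

(a) For two linear matroids with integer weights $w$, one can find in polynomial time a minimum-weight common basis $J$, if a common basis exists. One also obtains an integer splitting $w=w^1+w^2$ such that $J$ is a minimum $w^i$-weight basis of matroid $i$.

(b) Let a matrix over $\mathbb Q[\epsilon]$ have $m$ rows, $m$ pairs of columns, and degrees in unary. Among the nonzero minors using one column from each pair, one can minimize in polynomial time a positive multiple of the order in $\epsilon$ plus a sum of column weights. This is valuated matroid intersection.

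**Fact 2** (Grötschel, Lovász, and Schrijver 1988, Section 4.3). Let a convex body be given by a membership oracle, an inner ball and an outer ball. A linear function can be maximized over it, within error $\delta$, in time polynomial in the input length and $\log(1/\delta)$.

**Fact 3** (OpenAI 2026; see arXiv:2612.20066 and arXiv:2612.42286, Section 3.6). Let $F:[0,1]^n\to[0,1]^n$ be nonexpansive in the max norm and given by an evaluation oracle. A point with $\|F(x)-x\|_\infty\le\delta$ can be found deterministically in time $\mathrm{poly}(n,\log(1/\delta))$.

Approximate evaluations suffice in Fact 3. Clamp each coordinate of a new answer to the interval that nonexpansiveness allows, given the earlier answers. This does not increase the largest error, and the answers extend to a nonexpansive map.

Fact 3 comes from a recent preprint, and only Theorems 1 and 3 depend on it. We apply it only to contractions, so the algorithm of Soleymani and Farina (2026) gives the same two theorems in quasipolynomial time.

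## Prescribed Trembles and LCPs

Call a matrix $M(t)=M_0+\sum_at_aM_a$ *mixed* if all the $M_a$ are rational and $\operatorname{rank}M_a\le1$ for $a\ge1$. Its minors are multilinear in $t$.

We set up Lemke's algorithm so that it needs only signs of mixed determinants. A covering vector involving both players would couple their equations and destroy this property. We therefore cover player 2 only.

Fix a *default* action at each information set of player 2. Let $d_2$ indicate her sequences that end in a non-default action, and let $d_1=0$. Let $\tau$ be a perturbation with values in an ordered field $\mathbb F$. For $i=1,2$, consider
$$
\begin{aligned}
&F_ir_i=f_i,\qquad \tilde r_i=R_i(\tau)r_i,\\
&F_i^\top v_i-R_i(\tau)^\top(s_i-z_0d_i)=U_ir_{-i},\\
&\tilde r_i\ge0,\qquad s_i\ge0,\qquad z_0\ge0.
\end{aligned}\tag{1}
$$
A solution is *complementary* if $\tilde r_i^\top s_i=0$ for both players. By LP duality, a complementary solution with $z_0=0$ is an equilibrium of $(\Gamma,\tau)$.

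The equations split into two blocks, with variables $(r_1,\tilde r_1,v_2,s_2,z_0)$ and $(r_2,\tilde r_2,v_1,s_1)$. Each $\tau_a$ occurs in one row of each block, so both blocks are mixed.

**Lemma 1.** *Suppose that signs of mixed determinants at $\tau$ are computable in polynomial time. Then finding a basis of (1) whose solution is feasible, complementary and has $z_0=0$ reduces to End-of-Line.*

*Proof.* **Bases.** Let $n$ be the number of pairs $(\tilde r_i(q),s_i(q))$. The equations have full row rank, and the columns of the free variables $r,v$ are independent. A basis consists of these and $n$ of the $2n+1$ nonnegative variables.

Add $\zeta^j$ to the right-hand side of the $j$th equation, where $\zeta>0$ is infinitesimal over $\mathbb F$. Every basis becomes nondegenerate. Its determinant is, up to sign, a product of two mixed determinants. By Cramer's rule within each block, its feasibility is decided by signs of mixed determinants.

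By induction along the tree, every feasible $r_i(q)$ exceeds a positive element of $\mathbb F$. Moreover
$$\textstyle\sum_{a\in h}\tilde r_i(qa)=(1-\sum_{a\in h}\tau_a)\,r_i(q)+O(\zeta)>0.$$
So in a complementary solution, $s_i$ vanishes at $\varnothing$ and at some action of every information set.

**Orientation.** The complementary solutions form a graph of vertices and edges of the polyhedron. The support $J$ of an edge consists of $z_0$ and one member of each pair. A vertex with $z_0=0$ lies on one edge. Any other vertex misses exactly one pair and lies on two edges.

We orient the edges in the manner of Todd (1976). Order the columns of an edge as the free variables, then pairs $1,\dots,n$, then $z_0$. Their signed maximal minors form a kernel vector. Direct the edge along this vector times $(-1)^e$, where $e$ counts the $s$-variables in $J$. At a vertex missing pair $j$, the two edges have the same signed minor in position $j$, and opposite parities of $e$. Hence one enters and the other leaves.

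**The unbounded edge.** Put $\sigma=s_i-z_0d_i$. For $a\in h$, row $qa$ of the second line of (1) reads
$$v_i(h)-\sigma(qa)=g(qa)+\sum_{h'}\Big(v_i(h')-\sum_{a'\in h'}\tau_{a'}\sigma(qaa')\Big).\tag{2}$$
Here $h'$ ranges over the information sets with parent $qa$, and $g$ is $U_ir_{-i}$ plus the $\zeta$-terms.

Let $\Delta$ be the direction of an unbounded edge. Then $\Delta r_i=R_i^{-1}\Delta\tilde r_i\ge0$ and $F_i\Delta r_i=0$, so $\Delta r_i=0$. Thus $\Delta$ satisfies (2) with $g=0$.

We show from the leaves upward that $\Delta v_i(h)=0$ and that $\Delta\sigma=0$ at $h$. By induction, $\Delta\sigma(qa)=\Delta v_i(h)$ for all $a\in h$. This number is nonnegative at an action with $d_i=0$. It is nonpositive at an action where $s_i$ vanishes along the edge. So it is zero.

It follows that $\Delta s_i=\Delta z_0\,d_i$ with $\Delta z_0>0$. Therefore $\tilde r_2$ vanishes at all non-default actions, which determines $r_2$. For player 1, $v_1(h)$ must be the maximum over $a\in h$ of the right side of (2), which determines $s_1$. The support of the edge is thus unique.

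Such an edge exists. Take these $r_2$ and $s_1$. Choose a maximizer at each information set of player 1, and let $\tilde r_1$ vanish at her other actions. Solve player 2's equations with $\sigma=0$ at $\varnothing$ and at the default actions. Then $s_2=\sigma+z_0d_2\ge0$ for large $z_0$.

**Computation.** Given $r_2$, each choice of one action per information set of player 1 defines a basis of the second block, with $s_1=0$ at the chosen actions and at $\varnothing$. Working upward, try the actions of $h$ until $s_1\ge0$ at $h$. This finds the unbounded edge. The endpoints of any edge are found by testing the $n$-element subsets of its support.

Reverse all directions if necessary, so that the unbounded edge enters its endpoint. If that endpoint has $z_0=0$, we are done. Otherwise it is the known source of an End-of-Line instance whose other ends all have $z_0=0$. Setting $\zeta=0$ preserves feasibility and complementarity. ∎

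## Linear Problems with Sparse Perturbations

The results of this section do not refer to games.

Given a sparse perturbation $p$ and an integer $N\ge0$, put
$$\tau_a=p_a(\epsilon)+\eta^{2^a}\epsilon^{k_a+N}.\tag{3}$$
The *leading term* of a polynomial in $\epsilon,\eta$ is the term with the least power of $\epsilon$ and, among those, the least power of $\eta$. Its sign orders the field $\mathbb Q(\epsilon,\eta)$. If we substitute $\eta=1/\log(1/\epsilon)$, every nonzero polynomial is asymptotic to its leading term, and $\tau_a=p_a(\epsilon)(1+o(\epsilon^N))$.

**Lemma 2.** *For a square mixed matrix $M$, one can compute the leading term of $\det M(\tau)$, or find that it vanishes, in time polynomial in $N$ and the lengths of $M$ and $p$.*

Lemma 2 makes each pivot cheap, but it does not bound the number of pivots. The zero-sum case needs another method.

A *float* is a number $c2^e$, with $c$ rational and $e$ an integer in binary. A *sparse number* is a sum of floats. Written out in full, such data have at most exponential length. The usual size bounds of linear programming therefore take the form $2^{\pm W}$, with $W$ an integer of polynomial length.

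Consider the dual pair
$$\max\{c^\top z:A(t)z\le b,\ z\ge0\},\qquad\min\{b^\top y:A(t)^\top y\ge c,\ y\ge0\}.\tag{4}$$
Here $b$ and $c$ have sparse entries, and $A(t)=A_0+\sum_{a=1}^mt_ae_{i(a)}e_{j(a)}^\top$, with $A_0$ rational and each $t_a$ a nonzero float.

A *basis* is a set of rows and columns forming a nonsingular submatrix. It determines a primal and a dual solution. Its *basic quantities* are the $z_j$ of its columns, the $y_i$ of its rows, and the slacks of the other rows and columns.

**Definition 3.** Let $0<\rho\le1/2$. The *$\rho$-box* is $\{t':|t'_a-t_a|\le\rho|t_a|\text{ for all }a\}$. Program (4) is *$\rho$-stable* if some $B$ is a basis with positive basic quantities throughout the $\rho$-box.

In that case $B$ gives the unique optimal solutions. Each basic quantity $\varphi$ is a ratio of two multilinear polynomials with no zero in the box. Hence, on the $\rho/2$-box,
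$$|t_a\,\partial_a\log\varphi|\le\kappa:=4/\rho.\tag{5}$$

**Lemma 3.** *If $m=0$, program (4) can be solved in polynomial time. Signs of sparse numbers are computable in polynomial time.*

**Lemma 4.** *Consider a system $M(t)w\le h$, $\ell^\top w\ge0$, $w\ge0$, where $M(t)$ has the form of $A(t)$ and $h,\ell$ are sparse. For $0<\delta\le1/2$ there is a test, running in time polynomial in the input length and $\log(1/\delta)$, with two properties:*

- *If the system is feasible, the test accepts.*
- *If the test accepts, the system is feasible with $t$ replaced by $t-\delta|t|$.*

Bisection on the objective cannot find $B$, since different bases can have values that agree to exponentially many bits. We instead remove the parameters one at a time, starting with one that strongly affects the value. Define the *influence* $E_a=|t_a|\,y_{i(a)}z_{j(a)}$ at the optimum, and let $E=\sum_aE_a$.

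**Lemma 5.** *Let (4) be $\rho$-stable with $E>0$. In time polynomial in the input length, $\log(1/\rho)$ and $\log(1/\omega)$, one can*

1. *find $a$ with $E_a\ge E/(13m)$;*
2. *given any $a$ with $E_a\ge E/(26m)$, approximate $z_{j(a)}$ and $y_{i(a)}$ by floats with relative error $\omega$.*

**Theorem 1.** *Given $\rho$ and a $\rho$-stable program (4), the basis $B$ can be found deterministically in time polynomial in the input length and $\log(1/\rho)$.*

*Proof.* **Normal form.** Let $\zeta=2^{-W}$ be tiny. For each $a$, write $i=i(a)$ and $j=j(a)$. Add variables $u_a,v_a\ge0$ and the row
$$u_a\le\theta_av_a,\tag{6}$$
which we call a *link*. Then make the following changes.

- If $t_a<0$, take $\theta_a=|t_a|$. Replace $t_az_j$ by $-u_a$ in row $i$, add the row $v_a\le z_j+\zeta$, and add $\zeta u_a$ to the objective.
- If $t_a>0$, take $\theta_a=1/t_a$. Replace $t_az_j$ by $v_a$ in row $i$, add the row $z_j+\zeta\le u_a$, and add $-\zeta v_a$ to the objective.

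Extend $B$ by all the new rows and columns. Eliminating them gives back (4), with $\zeta t_a$ subtracted from $b_i$ and $c_j$. For a suitable $W$ of polynomial length, the old basic quantities stay positive on the $\rho/2$-box. The new ones are positive multiples of $z_j+\zeta$ or $y_i+\zeta$.

The new program $L$ is therefore $\rho/4$-stable in $\theta$, and every link has positive influence. Rename its stability radius $\rho$, and put $\kappa=4/\rho$.

**Cuts.** Let $y_a$ be the multiplier of link $a$, and let $y'_a=\theta_ay_a$. Stars denote optimal values in $L$. A link can be *cut* in two ways.

- *Type 1.* Replace (6) by $u_a\le\beta_a$ and add $\gamma_av_a$ to the objective. Here $\beta_a,\gamma_a$ are floats approximating $u_a^*$ and $\theta_ay_a^*$.
- *Type 0.* Replace (6) by $v_a\ge\beta_a$ and add $-\gamma_au_a$ to the objective. Here $\beta_a,\gamma_a$ are floats approximating $v_a^*$ and $y_a^*$.

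In the equations of $B$, a cut drops $u_a=\theta_av_a$ and $y'_a=\theta_ay_a$. Type 1 fixes $u_a$ and $y'_a$ instead, and type 0 fixes $v_a$ and $y_a$. We show that suitable cuts preserve $B$.

**Stability after cuts.** In the primal equations of $B$ for $L$, replace the links by $u_a-\theta_av_a=u_a^*x_a$. The solution satisfies
$$v_a=v_a^*(1+\xi_a),\qquad u_a=u_a^*(1+\xi_a+x_a),\qquad\xi=Gx,$$
where $G_{ab}=\theta_b\partial_b\log v_a^*$. The dual equations have the same description, with $(y_a,y'_a)$ in place of $(v_a,u_a)$ and $G'_{ab}=\theta_b\partial_b\log y^*_a$. By (5), all entries of $G$ and $G'$ have modulus at most $\kappa$.

Let $T_{ab}$ be the entry of the inverse basis matrix for variable $v_a$ and link $b$. Then
$$G_{ab}=\theta_bT_{ab}v_b^*/v_a^*,\qquad G'_{ab}=\theta_bT_{ba}y_b^*/y_a^*.$$
So $G'^\top$ is diagonally similar to $G$.

Let $H$ be the set of cut links, and let $\chi_a\in\{0,1\}$ be their types. Let $Q$ be the matrix whose row $a$ is $G_a+\chi_ae_a^\top$ for $a\in H$, and $e_a^\top$ otherwise. The corresponding dual matrix has the same determinant. We maintain
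$$|\det Q|\ge3^{-|H|}.\tag{7}$$
Put $\Lambda=(6m\kappa)^{m+1}$. In the max norm, (7) gives $\|Q^{-1}\|\le\Lambda/(6m\kappa)$ and $\|GQ^{-1}\|\le\Lambda/6$.

For $a\in H$, let $\sigma_a$ be the relative error of $\beta_a$. For $a\notin H$, let $\sigma_a$ be a relative change in $\theta_a$. The primal equations of $B$ in the cut program are equivalent to
$$Qx=\sigma+\Sigma Gx,\tag{8}$$
where $\Sigma$ is diagonal, with entries $\sigma_a$ off $H$ and $0$ on $H$. If $\|\sigma\|\le\Lambda^{-2}$, then (8) has a unique solution, and
$$\|x\|\le\Lambda\|\sigma\|/(3m\kappa),\qquad\|\xi\|\le\Lambda\|\sigma\|/3.\tag{9}$$

The ratios $u_a/v_a$ then lie in the $\rho$-box. Our solution is the basic solution of $L$ at those parameters, so its basic quantities are positive. The same argument applies to the dual. Hence the cut program is $\Lambda^{-2}$-stable with basis $B$, provided all $\beta_a,\gamma_a$ have relative error at most $\Lambda^{-2}$. This radius does not shrink as $H$ grows.

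**Choosing the next cut.** Put $\omega=(2\Lambda)^{-m-6}$. Apply Lemma 5 to the current program, obtaining an uncut link $a$ and approximations of $v_a$ and $y_a$. These supply $\beta_a,\gamma_a$ for either type. By (9) and induction, all relative errors after $r$ cuts are at most $(2\Lambda)^r\omega\le\Lambda^{-6}$.

Cutting $a$ multiplies $\det Q$ by $g+\chi_a$, where $g=(GQ^{-1})_{aa}$. To estimate $g$, multiply $\theta_a$ temporarily by $1+\Lambda^{-3}$ and approximate $v_a$ again. Lemma 5 still applies: the program is $\Lambda^{-2}/2$-stable, and by (5) each influence changes by a factor less than $1.1$.

By (8), $\xi=GQ^{-1}(\sigma+\Sigma\xi)$. With (9), this gives $|\xi_a-g\Lambda^{-3}|\le\Lambda^{-4}$ in the modified program. In the unmodified program, $|\xi_a|\le\Lambda^{-5}$. The ratio of the two approximations thus determines $g$ within $2/\Lambda<1/6$. Choose $\chi_a$ so that the estimate of $|g+\chi_a|$ is at least $1/2$. This preserves (7).

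**Termination.** After $m$ cuts the matrix is rational, and $B$ is still the unique optimal basis. Lemma 3 finds it. ∎

## Computation of Equilibria with Prescribed Trembles

**Theorem 2.** *Given a 2-player game, a sparse perturbation $p$, and $N$ in unary, computing a $(p,N)$-EFPE is PPAD-complete. So is computing an EFPE with rates given in binary.*

*Proof.* Take $\tau$ from (3). By Lemmas 1 and 2, finding a basis that solves (1) with complementarity and $z_0=0$ reduces to End-of-Line. Substitute $\eta=1/\log(1/\epsilon)$. For all small $\epsilon$, the basic solution is an equilibrium of $(\Gamma,\tau)$.

By Cramer's rule, $r_i(qa)/r_i(q)$ is a ratio of two mixed determinants, and it lies in $[0,1]$. If the two leading monomials agree, its limit is the ratio of the leading coefficients. Otherwise the limit is $0$. Lemma 2 computes these limits, which form a $(p,N)$-EFPE. For rates, take $p_a=\epsilon^{k_a}$ and $N=0$.

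Every EFPE is a Nash equilibrium, so hardness follows from that of bimatrix games (Chen, Deng, and Teng 2009). ∎

**Remark 1.** Take $p_a=\epsilon^{2^a}$. Every multilinear polynomial then has the same dominant monomial as under any vanishing trembles with $\log l(a+1)/\log l(a)\to\infty$. The output of Theorem 2 is therefore selected by every perturbation that follows this lexicographic hierarchy.

**Theorem 3.** *In a 2-player zero-sum game:*

*(a) an EFPE with rates given in binary can be computed in deterministic polynomial time;*

*(b) for a sparse perturbation $p$ and $N$ in unary, a $(p,N)$-EFPE can be computed with zero error in expected polynomial time.*

*Proof.* Player 1's optimal strategies in $(\Gamma,t)$ are given by
$$\max\{f_2^\top v:\ F_1r=f_1,\ R_1(t)r\ge0,\ F_2^\top v+R_2(t)^\top s\le U_1^\top r,\ r,s\ge0\}.$$
After splitting the equations and the free variables, this has the form (4), with each tremble appearing, up to sign, in one entry. Player 2's program is symmetric, and any pair of optimal strategies is an equilibrium.

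Let $\mathcal D$ be the set of minors, not identically zero in $t$, of the two matrices $\left(\begin{smallmatrix}A(t)&b\\c^\top&0\end{smallmatrix}\right)$. Their signs determine which bases are optimal.

For a sparse perturbation $\hat p$ and $P\in\mathcal D$, let $\mu(P)$ be the least order in $\epsilon$ of a monomial of $P$ at $t=\hat p(\epsilon)$. Say that $\hat p$ has *defect at most $\nu$* if every $P(\hat p(\epsilon))$ has order at most $\mu(P)+\nu$.

**Small defect suffices.** Suppose $\hat p$ has defect at most $\nu$. We find bases that are optimal for all small $\epsilon$, in time polynomial in $\nu$ and the input length.

The coefficients of $P(\hat p(\epsilon))$ have a common denominator and an absolute sum bounded by $2^{\mathrm{poly}}$, whatever the degrees. As in Farina and Gatti (2017), there is thus a power of two $\epsilon^*=2^{-\mathrm{poly}}$ at which all these polynomials, and all $\hat p_a$, are within a factor 2 of their lowest terms. We also take $\epsilon^*$ small enough for $\hat p(\epsilon^*)$ to be a valid perturbation.

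At $t=\hat p(\epsilon^*)$ we have $|P|\ge2^{-\mathrm{poly}}(\epsilon^*)^{\mu(P)+\nu}$, while the moduli of the monomials of $P$ sum to at most $2^{\mathrm{poly}}(\epsilon^*)^{\mu(P)}$. Hence every $P\in\mathcal D$ stays within a factor 2 of its value on a $\rho$-box, with $\rho=2^{-\mathrm{poly}}(\epsilon^*)^\nu$. Round $t$ to floats well inside this box.

Add $(\zeta,\zeta^2,\dots)$ to $b$ and subtract it from $c$, with $\zeta=2^{-W}$ tiny. The primal and dual programs remain feasible. Every basis becomes nondegenerate, and the signs of its basic quantities are determined by those of $\mathcal D$. The program is therefore $\rho/2$-stable, and Theorem 1 finds its optimal basis. This basis is optimal for $\zeta=0$ at every $t$ where $\mathcal D$ has the same signs.

**Part (a).** Take $\hat p_a=\epsilon^{2^{m+1}k_a+2^a}$. Distinct multilinear monomials have distinct orders, so the defect is $0$. Now let
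$$l_\epsilon(a)=\epsilon^{k_a}(\log(1/\epsilon))^{-2^a}.$$
These trembles have rates $k$, and every multilinear polynomial has the same dominant monomial at $l_\epsilon$ as at $\hat p$. So the bases found are optimal at $l_\epsilon$ for small $\epsilon$, with the same limiting behavior. We compute that limit as in Theorem 2, using Lemma 2 for $\hat p$ with $N=1$.

**Part (b).** Take $\hat p_a=p_a+\alpha_a\epsilon^{k_a+N+1}$, with independent random integers $\alpha_a$ of polynomial length. Put $\nu=m(N+1)$, and write $k(S)=\sum_{a\in S}k_a$.

Let $t^S$ be a monomial of $P\in\mathcal D$ of order $\mu(P)=k(S)$. The coefficient of $\epsilon^{k(S)+(N+1)|S|}$ in $P(\hat p(\epsilon))$ is a multilinear polynomial in $\alpha$. It is nonzero, because its coefficient of $\alpha^S$ is the coefficient of $t^S$ in $P$. Since $|\mathcal D|\le2^{\mathrm{poly}}$, the Schwartz–Zippel lemma shows that the defect is at most $\nu$ with probability at least $1/2$.

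Run the algorithm above, stopping it if it exceeds its time bound. Form $\tau$ from $\hat p$ as in (3), with $\nu+1$ in place of $N$. Use Lemma 2 to check that both bases are optimal at $\tau$. If so, output their limit. Otherwise draw $\alpha$ again.

Any output is correct, since $\tau_a=p_a(1+o(\epsilon^N))$. If the defect is at most $\nu$, the check succeeds, since $P(\tau)-P(\hat p)$ has order greater than $\mu(P)+\nu$. ∎

The last theorem explains why we allow a tolerance on the trembles, and why a result such as Fact 3 is needed. An *algebraic branching program* is an acyclic graph with edges labeled by variables or $\pm1$. It computes the sum, over source–sink paths, of the product of the labels.

**Theorem 4.** *The following polynomial-time reductions hold already for zero-sum games.*

*(a) Deciding whether an algebraic branching program computes zero reduces to computing $(p,\infty)$-EFPEs.*

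*(b) Solving mean-payoff games reduces to computing EFPEs with rates given in binary.*

By (a), extending Theorem 2 or Theorem 3(b) to $N=\infty$ would put this identity testing problem in NP. To our knowledge that is open, and it would imply circuit lower bounds (Kabanets and Impagliazzo 2004).

## Conclusion and Future Work

Prescribing the orders of magnitude of all trembles, in binary, does not change the complexity of finding an EFPE. The problem remains PPAD-complete, and in FP for zero-sum games. Polynomially many consecutive coefficients of each tremble can be prescribed as well.

Two questions remain open. We do not know whether Theorem 3(b) can be made deterministic. We also do not determine the complexity of $(p,\infty)$-EFPEs, for which Theorem 4 leaves room for a bounded-error algorithm in the zero-sum case.

## References

- Akian, M.; Gaubert, S.; and Guterman, A. 2012. Tropical polyhedra are equivalent to mean payoff games. *Int. J. Algebra Comput.* 22.
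- Allamigeon, X.; Benchimol, P.; Gaubert, S.; and Joswig, M. 2015. Tropicalizing the simplex algorithm. *SIAM J. Discrete Math.* 29.
- Allamigeon, X.; Gaubert, S.; and Meunier, F. 2020. Tropical complementarity problems and Nash equilibria. arXiv:2012.05314.
- Chen, X.; Deng, X.; and Teng, S.-H. 2009. Settling the complexity of computing two-player Nash equilibria. *J. ACM* 56.
- Etessami, K. 2021. The complexity of computing a (quasi-)perfect equilibrium for an $n$-player extensive form game. *Games Econ. Behav.* 125.
- Farina, G., and Gatti, N. 2017. Extensive-form perfect equilibrium computation in two-player games. *AAAI*. arXiv:1611.05011.
- Farina, G.; Gatti, N.; and Sandholm, T. 2018. Practical exact algorithm for trembling-hand equilibrium refinements in games. *NeurIPS*.
- Frank, A. 1981. A weighted matroid intersection algorithm. *J. Algorithms* 2.
- Ganzfried, S. 2026. Polynomial-time computation of extensive-form proper equilibria in two-player zero-sum games. arXiv:2611.07089.
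- Grötschel, M.; Lovász, L.; and Schrijver, A. 1988. *Geometric Algorithms and Combinatorial Optimization*. Springer.
- Kabanets, V., and Impagliazzo, R. 2004. Derandomizing polynomial identity tests means proving circuit lower bounds. *Comput. Complexity* 13.
- Koller, D.; Megiddo, N.; and von Stengel, B. 1996. Efficient computation of equilibria for extensive two-person games. *Games Econ. Behav.* 14.
- Miltersen, P. B., and Sørensen, T. B. 2010. Computing a quasi-perfect equilibrium of a two-player game. *Econ. Theory* 42.
- Möhring, R. H.; Skutella, M.; and Stork, F. 2004. Scheduling with AND/OR precedence constraints. *SIAM J. Comput.* 33.
- Murota, K. 1996. Valuated matroid intersection II: Algorithms. *SIAM J. Discrete Math.* 9.
- Murota, K. 2000. *Matrices and Matroids for Systems Analysis*. Springer.
- OpenAI. 2026. Preprint giving a polynomial-time algorithm for max-norm contractions. Cited as reported in *Polynomial-Time Fixed-Point Computation in Every Fixed $\ell_p$ Norm*, arXiv:2612.20066, and *Polynomially Many Queries Suffice for Black-Box Nested Fixpoint Evaluation*, arXiv:2612.42286.
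- Selten, R. 1975. Reexamination of the perfectness concept for equilibrium points in extensive games. *Int. J. Game Theory* 4.
- Soleymani, A., and Farina, G. 2026. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122.
- Tardos, É. 1986. A strongly polynomial algorithm to solve combinatorial linear programs. *Oper. Res.* 34.
- Todd, M. J. 1976. Orientation in complementary pivot algorithms. *Math. Oper. Res.* 1.
- Zhang, B. H.; Anagnostides, I.; Fragkia, K.; Balcan, M.-F.; and Sandholm, T. 2026. The complexity of proper equilibrium in extensive-form and polytope games. arXiv:2602.10096.

## Appendix: Omitted Proofs

### Proof of Lemma 2

**Reduction to pairs of columns.** Write $M(t)=M_0+U\operatorname{diag}(t)V^\top$. Then
$$P(t):=\det M(t)=\det\begin{pmatrix}M_0&-U\operatorname{diag}(t)\\V^\top&I\end{pmatrix}.$$
If the first block of columns is dependent, then $P=0$. Otherwise, rational row operations show that $P$ is a known nonzero multiple of $\det(X+Y\operatorname{diag}(t))$, for rational $m\times m$ matrices $X,Y$.

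The monomials of $P$ correspond to the bases of $[X\ Y]$ that use one column from each pair $\{X_a,Y_a\}$. Give $X_a$ weight $0$ and $Y_a$ weight $k_a$. Apply Fact 1(a) to the column matroid and the partition matroid of the pairs. Either $P=0$, or we obtain a minimum-weight such basis $J$, with monomial $t^S$, and a splitting $w=w^1+w^2$.

**Scaling.** Let $J_a$ be the member of $J$ in pair $a$. Put $\alpha_a=-w^2(J_a)$, and define $w'=w+\alpha_a$ on pair $a$. Then $w'\ge w^1$, with equality on $J$. So $J$ has minimum $w'$-weight among all column bases.

Change coordinates so that $J_b=e_b$. By basis exchange, a column with nonzero $b$th coordinate has $w'$-weight at least $w'(J_b)$. In $X+Y\operatorname{diag}(\tau)$, multiply column $a$ by $\epsilon^{\alpha_a}$ and row $b$ by $\epsilon^{-w'(J_b)}$. The result is
$$C=C^0+C^1\operatorname{diag}(\eta^{2^a}),$$
where $C^0,C^1$ have entries in $\mathbb Q[\epsilon]$. Its determinant is a known constant times $\epsilon^{-k(S)}P(\tau)$, where $k(S)=\sum_{a\in S}k_a$.

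**Truncation.** The coefficient of $\prod_{a\in S}\eta^{2^a}$ in $P(\tau)$ is $\epsilon^{k(S)+N|S|}(\partial_SP)(p(\epsilon))$. The last factor is nonzero at $\epsilon=0$. So $\det C$ has order at most $mN$ in $\epsilon$, and reducing the entries modulo $\epsilon^{mN+1}$ preserves its leading term.

The degrees are now polynomially bounded. For each set $T$, the coefficient of $\prod_{a\in T}\eta^{2^a}$ is the minor with columns $C^1_a$ for $a\in T$ and $C^0_a$ otherwise. Use Fact 1(b) to minimize $2^{m+1}$ times its order plus $\sum_{a\in T}2^a$. Expanding that one minor gives the leading term. ∎

### Proof of Lemma 3

Clear denominators and write $b=\sum_e2^eb^{(e)}$ with integer vectors $b^{(e)}$. Primal feasibility of a basis depends on the signs of integer linear forms in $b$, whose coefficients are minors of $A_0$.

Choose $K$, polynomially bounded, such that $\sum_e|\phi(b^{(e)})|<2^K$ for every such form $\phi$. Shorten to $K$ every gap between consecutive exponents that exceeds $K$. These gaps divide the exponents into groups. Both before and after shortening, the sign of $\phi(b)$ is that of the highest group with a nonzero contribution. The new vector has polynomial length.

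Treat $c$ in the same way. The resulting ordinary LP has the same primal feasible bases and the same dual feasible bases as the original. Solving it decides feasibility and boundedness, and gives an optimal basis if there is one. The true value of that basis is a sparse number of polynomial length. The same shortening computes the sign of any sparse number. ∎

### Proof of Lemma 4

**A cone.** Replace $h$ by $gh$, with $g\ge0$. For each entry $t_a$, in column $j=j(a)$, introduce real numbers $u_a,v_a$ as follows.

- If $t_a<0$, replace the term $t_aw_j$ by $-u_a$ and require $v_a\le|t_a|w_j$.
- If $t_a>0$, replace it by $v_a$ and require $t_aw_j\le u_a$.

Let $\mathcal K$ be the set of $(g,u,v)$ for which the resulting system in $w$ is feasible. It is a polyhedral cone containing every $(0,u,v)$ with $u\ge0\ge v$. It is therefore closed under increasing $u$ and decreasing $v$. Lemma 3 decides membership of points with sparse coordinates: divide the new constraints by $|t_a|$ and maximize $\ell^\top w$.

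**A contraction.** Put $\gamma=\delta/(2m+2)$. For $x=(x_0,\dots,x_m)>0$, let
$$\mathcal K(x)=\{(g,u,v)\in\mathcal K:\ g\le x_0,\ \ 0\le u_a\le x_a,\ \ u_a-\gamma x_a\le v_a\le x_a\}.$$
Let $\Psi_0(x)$ and $\Psi_a(x)$ be the maxima of $g$ and $v_a$ over $\mathcal K(x)$. The map $\Psi$ is monotone and positively homogeneous, and $0\le\Psi(x)\le x$. Hence
$$\Phi(X)=\log_2\max\{\Psi(2^X),\,2^{X-1}\}$$
is monotone and commutes with adding constants. It is thus nonexpansive in the max norm.

Choose $W\ge\log_2(8m)$, of polynomial length, with two properties:

- A feasible original system has a solution with all $|t_a|w_{j(a)}\le2^W$.
- The system at $t-\delta|t|$ is feasible if its rows $Mw\le h$ can be met up to additive error $2^{-W}$, with the other constraints met exactly.

The map
$$\hat\Phi(X)=\max\{-3W,\ (1-\tfrac1{24W})\Phi(X)\}$$
is a contraction of $[-3W,0]^{m+1}$. Let $X^\circ$ be its fixed point. By Fact 3, with residual below $1/(24W)$, we can estimate $X_0^\circ$ within 1. Accept if the estimate is at least $-W-1$.

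**Feasible systems are accepted.** Take a solution as above, and put $u_a=|t_a|w_{j(a)}$ and $x^*=2^{-W}(1,u)$. Whenever $x\ge x^*$, the point $2^{-W}(1,u,u)$ lies in $\mathcal K(x)$, so $\Psi(x)\ge x^*$. Since $\hat\Phi\ge\Phi$ on the cube, the nonempty closed set $\{X:2^X\ge x^*\}$ is invariant under $\hat\Phi$. Thus $X_0^\circ\ge-W$.

**Accepted systems are nearly feasible.** Suppose $X^\circ_0\ge-W-2$. Put $x=2^{X^\circ}$ and $I=\{i:X_i^\circ>-3W\}$, so that $0\in I$. For $i\in I$, the fixed-point equation gives $\Phi_i(X^\circ)\ge X_i^\circ-1/4$. Hence $\Psi_i(x)\ge3x_i/4$.

Sum one maximizer for each $i\in I$. This gives $(g,u,v)\in\mathcal K$ with
$$g\ge3x_0/4,\qquad u_a\le v_a+\delta x_a/2\ \text{ for all }a,\qquad v_a\ge x_a/2\ \text{ for }a\in I.$$
Let $w$ witness its membership in $\mathcal K$.

For $a\in I$ we have $u_a\le(1+\delta)v_a$, so the term that replaced $t_aw_j$ is at least $(t_a-\delta|t_a|)w_j$. For $a\notin I$, the same inequality holds up to an error $x_a=2^{-3W}$. So $w/g$ satisfies the relaxed rows up to error $m2^{-3W}/g\le2^{-W}$. The relaxed system is therefore feasible.

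**Evaluating $\Phi$.** Round $2^X$ to a vector $x$ of floats, and write $\bar x=(x_1,\dots,x_m)$. The values $g\le x_0$ with $(g,\bar x,-\bar x)\in\mathcal K$ form an interval $[0,\hat g]$. It contains the $g$-coordinate of every point of $\mathcal K(x)$.

By the LP size bounds, bisection on the exponent either shows that $\hat g=0$ or finds a float $g_1$ with $g_1\le\hat g\le2g_1$. If $\hat g=0$, the original system is infeasible, since a solution could be scaled down into $\mathcal K(x)$. We then reject.

Otherwise use the coordinates $g/g_1$, $u_a/x_a$ and $v_a/x_a$. In them, $\mathcal K(x)$ lies in $[-2,2]^{2m+1}$ and contains
$$[0,\gamma/4]\times[\gamma/4,\gamma/2]^m\times[-\gamma/2,-\gamma/4]^m.$$
Fact 2 gives each $\Psi_i(x)/x_i$, and hence $\Phi(X)$, to any polynomial number of bits. ∎

### Proof of Lemma 5

Let $\lambda$ denote the optimal value as a function of the parameters. Write $i=i(a)$ and $j=j(a)$. Then $\partial_a\lambda=-y_iz_j$.

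Take $\delta\le1/(400\kappa m)$. By (5), at all parameters used below, each product $y_{i(b)}z_{j(b)}$ is within a factor $1.1$ of its value at $t$. The system
$$A(t')z\le b,\qquad A(t)^\top y\ge c,\qquad c^\top z\ge b^\top y,\qquad z,y\ge0\tag{10}$$
has the form required by Lemma 4. The test accepts if $\lambda(t')\ge\lambda(t)$. If it accepts, then $\lambda(t'-\delta|t'|)\ge\lambda(t+\delta|t|)$.

**Part 1.** For each $a$, test $t'=t-\delta|t|+10m\delta|t_a|e_a$. We have
$$\lambda(t')-\lambda(t)\ge\delta E/1.1-11m\delta E_a,$$
so rejection implies $E_a\ge E/(13m)$. Also,
$$\lambda(t'-\delta|t'|)-\lambda(t+\delta|t|)\le4\delta E-9m\delta E_a.$$
So the test rejects for an index of largest influence.

**Proximity.** Let $\hat z$ be primal feasible at a point $t^-$ of the $\rho/2$-box. As a function of parameters $t'$, define
$$\Theta(t')=y(t')^\top\big(b-A(t^-)\hat z\big)+\big(A(t')^\top y(t')-c\big)^\top\hat z.$$
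This is a nonnegative combination of basic quantities, so $|t_a\partial_a\Theta|\le\kappa\Theta$ by (5). It also equals
$$\lambda(t')-c^\top\hat z+y(t')^\top\big(A(t')-A(t^-)\big)\hat z.$$
Differentiating at $t'=t^-$ gives
$$|t_a|\,y_i(t^-)\,|\hat z_j-z_j(t^-)|\le\kappa\,\big(\lambda(t^-)-c^\top\hat z\big).\tag{11}$$

**Part 2.** Test (10) with $t'=t$ and the extra row $z_j\ge\beta$, for a float $\beta$. The test accepts if $\beta\le z_j(t)$.

If it accepts, some $\hat z$ with $\hat z_j\ge\beta$ is feasible at $t^-=t-\delta|t|$ and satisfies
$$\lambda(t^-)-c^\top\hat z\le\lambda(t^-)-\lambda(t+\delta|t|)\le3\delta E.$$
By (5), (11) and $E\le26mE_a$, it follows that $\beta\le(1+O(\kappa m\delta))\,z_j(t)$.

Take $\delta$ to be a small multiple of $\omega/(\kappa m)$. Bisection on the exponent of $\beta$, and then on its mantissa, gives the required approximation. The same procedure on the dual program approximates $y_i$. ∎

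### Proof of Theorem 4

**The game.** Let $M(\epsilon)$ be a matrix whose entries are sums of at most $T$ terms $\pm\epsilon^k$ with $k\ge1$. Let $K$ be a positive integer. Payoffs are those of player 1, who first chooses In or Out.

- After Out, player 2 chooses payoff 0 or 1, with tremble $\epsilon^K$ on 1.
- After In, player 1 picks a column and player 2 simultaneously picks a row, all with trembles $\epsilon^{K+1}$. Chance then picks one of $T$ slots of that entry uniformly. An empty slot pays 0.
- At a term $+\epsilon^k$, player 2 chooses payoff 0 or 1. At a term $-\epsilon^k$, player 1 chooses payoff 0 or $-1$. These moves are made with full information, and the nonzero payoff has tremble $\epsilon^k$.

All other trembles are $\epsilon$. In a perturbed equilibrium, each nonzero payoff is chosen with its minimum probability. So Out is worth $\epsilon^K$, and In is worth $\operatorname{val}M(\epsilon)/T+O(\epsilon^{K+1})$.

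**Part (a).** A nonzero value of a matrix game is a minor divided by a sum of cofactors. Take $K-1$ at least the degree of every minor of $M$. For small $\epsilon$, the value is then either nonpositive or $\Omega(\epsilon^{K-1})$. Hence every $(p,\infty)$-EFPE plays In if $M(\epsilon)x>0$ has a solution $x\ge0$ for small $\epsilon$, and plays Out otherwise.

Let a branching program compute $f$. Substitute $\epsilon^{D^i}$ for its $i$th variable, with $D$ larger than the number of edges. This preserves whether $f=0$. Split each vertex according to the sign of the path reaching it, and delete unreachable vertices. Then $f=f_+-f_-$, where $f_\pm$ are the path sums to two sinks in a graph labeled by powers of $\epsilon$. If either sink is missing, the question is trivial.

Take two variables $x_v,x'_v$ for each vertex, identified at the source. At every other vertex, impose
$$x_v<\sum_{u\to v}\epsilon^{k(uv)}x_u,\qquad x'_v>\sum_{u\to v}\epsilon^{k(uv)}x'_u.$$
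Also impose $x_+>x'_-$ for the two sinks. By induction along the graph, this system has a nonnegative solution exactly when $f_+(\epsilon)>f_-(\epsilon)$. After multiplication by $\epsilon$, it has the form $M(\epsilon)x>0$. A second game tests whether $f_->f_+$. Together they decide whether $f=0$.

**Part (b).** Mean-payoff games are polynomially equivalent to the solvability, in $n$ real variables, of systems of inequalities
$$X_u\le\max_{v\in S}(X_v+c_v)$$
with integer constants (Möhring, Skutella, and Stork 2004). Let $C$ bound the moduli of the constants. Put $K'=2nC+2$ and $K=K'+2n^2C+1$. Give $M$ one row for each inequality:
$$\sum_{v\in S}\epsilon^{K'-2nc_v-1}x_v-\epsilon^{K'}x_u.$$
When only rates are prescribed, every exponent in the game may change by $o(1)$.

If the system is solvable, fixing the maximizers and taking shortest paths gives an integer solution in $[-nC,0]^n$. At $x_u=\epsilon^{-2nX_u}$, every row is at least $\epsilon^{K-1}$ for small $\epsilon$. So the limit plays In.

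Conversely, suppose In has positive limit probability. Then the matrix game has positive value for small $\epsilon$, so some $x>0$ makes every row positive. Define $X$ by $x_u=\epsilon^{-2nX_u}$. It satisfies each inequality up to an error $(1+o(1))/(2n)$. Fix a maximizer in each inequality. In the resulting system of difference constraints, every simple cycle has integer weight greater than $-1$. There is no negative cycle, so the system is solvable. ∎
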